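\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\mm}{{\mathfrak m}}

\title{Upper bases and normal forms of\\ Newton non-degenerate functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a function germ which is non-degenerate with respect to its Newton diagram, V.~I.~Arnold asked in 1975 whether it can be reduced to its principal part plus a linear combination of those monomials of a regular basis of the local algebra which lie above the diagram. He also asked whether one such system of monomials serves all germs with a given principal part. We answer both questions in the negative. In every number $n\ge 4$ of variables, the proposed normal form can lack arbitrarily many parameters. We also give a condition on the principal part under which a normal form of this kind exists.
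\end{abstract}

\section{Introduction}\label{sect:intro}
In \cite{Arnold74}, V.~I.~Arnold proved that a semiquasihomogeneous function with the quasihomogeneous part $f_0$ is right equivalent to a function
\begin{equation}\label{eq:nf}
f_0+c_1e_1+\ldots+c_re_r\,,\qquad c_k\in\CC\,,
\end{equation}
where $e_1,\ldots,e_r$ are the elements of a monomial basis of the local algebra of $f_0$ whose degree exceeds that of $f_0$. In the same paper he extended this to Newton diagrams with several facets. There the basis has to be regular (or correct), i.e., adapted to the Newton filtration, and the principal part $f_0$ has to satisfy the so-called condition~A. He then asked whether the normal form (\ref{eq:nf}) exists for every Newton non-degenerate function, and whether one upper basis serves all functions with the same principal part \cite[Problem~1975-5]{Problems}.

By a theorem of A.~G.~Kouchnirenko \cite{Kouchnirenko}, all these functions have the same Milnor number. C.~T.~C.~Wall \cite{Wall} and Y.~Boubakri, G.-M.~Greuel, and T.~Markwig \cite{BGM} obtained normal forms under weaker assumptions than condition~A. Their monomials are taken from a graded algebra which may be bigger than the local algebra. For Newton non-degenerate functions of two variables, normal forms built from a regular basis were found by J.~B\"ohm, M.~S.~Marais, and G.~Pfister \cite{BMP}. As far as we know, Arnold's questions have remained unanswered for a general number of variables.

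Here we show that the answer to both of them is negative. For every $n\ge4$ we give a non-degenerate principal part $f_0$ in $n$ variables such that a general function with this principal part cannot be reduced to the form (\ref{eq:nf}), whichever monomial basis of the local algebra of $f_0$ is used. The number of missing parameters and the multiplicity can be made arbitrarily large. One may also take the basis in the local algebra of the function itself instead of that of $f_0$. We show that the normal form then exists under a condition on the facets, and that it fails in general for every $n\ge5$.

The counterexamples come from vector fields of non-positive degree which annihilate the part of $f_0$ on one facet. Such a field can remove a term above the diagram to first order and create a term below the diagram at second order. If the new term is a modulus, the upper basis does not record it.

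In the last section, we give small explicit examples. One of them shows that already for $n=3$ the functions with a fixed principal part need not have a common regular upper basis. Whether the normal form (\ref{eq:nf}) itself always exists for $n=3$ is not decided here.

\section{Newton filtration and upper bases}\label{sect:newton}
Let $\calO$ be the ring of germs of holomorphic functions on $(\CC^n,0)$ and let $\mm$ be its maximal ideal. For $g\in\mm^2$, we denote by $J_g$ the ideal generated by the partial derivatives of $g$, by $Q_g=\calO/J_g$ the local algebra, and by $\mu(g)$ its dimension. Right equivalence is denoted by $\sim$.

Let $f\in\mm^2$ be convenient, i.e., let it contain a pure power of each variable. Its Newton diagram $\Gamma$ is the union of the compact faces of the convex hull of ${\rm supp}\,f+\RR^n_{\ge0}$. For a face $\sigma$ of $\Gamma$, let $f_\sigma$ be the sum of the terms of $f$ lying on $\sigma$. The {\em principal part} $f_0$ is the sum of the terms lying on $\Gamma$. The germ $f$ is {\em non-degenerate} if no $f_\sigma$ has a critical point in $(\CC^*)^n$. This condition on $f_\sigma$ holds automatically if its exponents are linearly independent. For a convenient non-degenerate germ, $\mu(f)$ is finite and depends only on $\Gamma$ \cite{Kouchnirenko}.

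For a facet $\sigma$ of $\Gamma$ (a face of dimension $n-1$), let $\ell_\sigma$ be the linear form on $\RR^n$ equal to $1$ on $\sigma$. We evaluate such forms on monomials by way of their exponents. The {\em order} of a monomial $e$ is
$$
\nu(e)=\min_\sigma\ell_\sigma(e)\,.
$$
If the exponent of $e$ is a linear combination of points of $\Gamma$ with coefficients $\lambda_j\ge0$, then $\nu(e)\ge\sum\lambda_j$. Let $\calN^{\delta}$ and $\calN^{>\delta}$ be the ideals generated by the monomials of order $\ge\delta$ and $>\delta$ respectively. A monomial is called {\em upper} if its order is greater than $1$. We put $U=\calN^{>1}$. The germs with the principal part $f_0$ form the affine space $f_0+U$.

\begin{definition} (cf.\ \cite{Arnold74})
Let $g\in f_0+U$. A monomial basis of $Q_g$ is {\em regular} if, for each $\delta$, its elements of order $\delta$ form a basis of
$$
\calN^\delta\big/\big(\calN^{>\delta}+\calN^\delta\cap J_g\big)\,.
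$$
The set of the upper monomials of a regular basis is a {\em regular upper basis} for $g$. An {\em upper system} for $g$ is any set of upper monomials which are linearly independent in $Q_g$.
\end{definition}

The upper monomials of any monomial basis, regular or not, form an upper system. Let
\begin{equation}\label{eq:rho}
\rho(g):=\dim\,(U+J_g)/J_g=\mu(g)-\dim\calO/(U+J_g)\,.
\end{equation}
An upper system for $g$ has at most $\rho(g)$ elements, and a regular upper basis has exactly $\rho(g)$ elements. Since $\mm^{\mu(g)}\subset J_g$, there are only finitely many upper systems for $g$.

In these terms, Arnold's questions about a non-degenerate germ $f$ with the principal part $f_0$ are the following.
\begin{enumerate}
\item[(I)] Is there a regular upper basis $e_1,\ldots,e_r$ such that $f$ is equivalent to a germ of the form (\ref{eq:nf})?
\item[(II)] Is there one regular upper basis which serves all $f\in f_0+U$?
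\end{enumerate}
In (I), the basis may be taken either for $f_0$, as in \cite{Arnold74}, or for $f$. In (II), one may ask either that a regular upper basis for $f_0$ give a normal form for each $f$, or that it be a regular upper basis for each $f$. We shall treat all these versions.

\section{Positive vector fields}\label{sect:fields}
Let $e$ be a monomial. The {\em $\sigma$-degree} of the vector field $e\,\partial/\partial x_i$ is $\ell_\sigma(e)-\ell_\sigma(x_i)$. We call a germ of a vector field {\em positive} if each of its terms has positive $\sigma$-degree for each facet $\sigma$.

Let $D$ be a common denominator of the coefficients of the forms $\ell_\sigma$. A positive field $\xi$ vanishes at the origin and maps $\calN^\delta$ into $\calN^{\delta+1/D}$. The time one map $\varphi$ of the flow of $-\xi$ acts on power series by
\begin{equation}\label{eq:flow}
\varphi^*g=g-\xi g+\tfrac12\,\xi^2g-\ldots
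\end{equation}
Thus $\varphi^*$ preserves the Newton filtration and induces the identity on the quotients $\calN^\delta/\calN^{>\delta}$. It maps $J_g$ onto $J_{\varphi^*g}$. Therefore $Q_g$ and $Q_{\varphi^*g}$ have the same regular bases.

\begin{definition}
A facet $\sigma$ is {\em rigid} if $f_\sigma$ is not annihilated by any non-zero polynomial vector field which is homogeneous of $\sigma$-degree $\le0$.
\end{definition}

This property depends only on $f_0$. The next statement is obtained by Arnold's method of successive elimination \cite{Arnold74}. It tells us where to look for counterexamples.

\begin{theorem}\label{theo:rigid}
Let $f_0$ be a convenient non-degenerate principal part all of whose facets are rigid. Then $\rho$ is constant on $f_0+U$. Moreover, if $f\in f_0+U$ and $e_1,\ldots,e_r$ is a regular upper basis for $f$, then $f$ is equivalent to a germ of the form {\rm(\ref{eq:nf})}.
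\end{theorem}

\begin{proof}
Let $g\in f_0+U$. We claim that $\xi g\in U$ if and only if $\xi$ is positive. The ``if'' part is clear. Suppose that, for some facet $\sigma$, the lowest homogeneous part $\xi_\sigma$ of $\xi$ has $\sigma$-degree $\gamma\le0$. The part of $\xi g$ on which $\ell_\sigma=1+\gamma$ is $\xi_\sigma f_\sigma$. It is non-zero since $\sigma$ is rigid. Hence $\xi g\notin U$, which proves the claim.

Thus the kernel of the map $\xi\mapsto\xi g\in\calO/U$ does not depend on $g$. Neither does the dimension of its image $(U+J_g)/U$. By (\ref{eq:rho}), $\rho$ is constant.

Now let $\delta>1$ and suppose that flows of positive fields have brought $f$ to the form
$$
g=f_0+\sum_{\nu(e_k)<\delta}c_ke_k+h\,,\qquad h\in\calN^\delta\,.
$$
For $\delta=1+1/D$, one can take $g=f$. The monomials $e_k$ form a regular upper basis for $g$. Therefore
$$
h=\sum_{\nu(e_k)=\delta}c_ke_k+\xi g+h'\,,\qquad \xi g\in\calN^\delta\,,\quad h'\in\calN^{>\delta}\,.
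$$
By the claim, $\xi$ is positive. By (\ref{eq:flow}), one has $\varphi^*g\equiv g-\xi g$ modulo $\calN^{>\delta}$. Thus $\varphi^*g$ has the required form with $\delta$ replaced by $\delta+1/D$. After finitely many steps the remainder lies in $\mm^{\mu+2}$, where $\mu=\mu(f)$. It can then be dropped, since a germ with the Milnor number $\mu$ is $(\mu+1)$-determined \cite{GLS}.
\end{proof}

\section{The number of parameters}\label{sect:parameters}
Here we show that $\rho$ need not be constant on $f_0+U$ and that this rules out the normal form. We say that a {\em general} germ of $f_0+U$ has a property if, for some $k$, this property holds for all germs whose $k$-jets lie in a non-empty Zariski open subset of the space of the $k$-jets of $f_0+U$.

\begin{lemma}\label{lem:count}
Let $f_0$ be a convenient non-degenerate principal part and let $T\subset\mm^2$ be an affine subspace of dimension $r$. If $\rho(f)>r$ for some $f\in f_0+U$, then a general germ of $f_0+U$ is not equivalent to any germ of $T$.
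\end{lemma}

\begin{proof}
Let $\mu=\mu(f_0)$ and $k=\mu+1$. The algebraic group $\calR$ of the $k$-jets of coordinate changes acts on $V=\mm^2/\mm^{k+1}$. Let $A\subset V$ be the image of $f_0+U$. For $g\in f_0+U$, one has $\mm^{k+1}\subset\mm J_g$, and the tangent space to the orbit of $g$ is $\mm J_g/\mm^{k+1}$. The ideal $J_g$ is minimally generated by $n$ elements. Therefore $\mm J_g$ has codimension $\mu+n$ in $\calO$, and the orbits of all points of $A$ have the same dimension, say $m$.

Let $T'\subset V$ be the closed set of those jets of elements of $T$ whose orbits have dimension at most $m$. The Zariski closure $Z$ of $\calR\cdot T'$ is $\calR$-invariant and has dimension at most $m+r$.

On the other hand, the image of the differential of the map $\calR\times A\to V$ at the point $({\rm id},f)$ is $(\mm J_f+U)/\mm^{k+1}$. Its dimension is
$$
m+\dim\,(U+\mm J_f)/\mm J_f\ \ge\ m+\rho(f)\ >\ m+r\,.
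$$
Hence $\calR\cdot A\not\subset Z$ and therefore $A\not\subset Z$. A germ of $f_0+U$ whose jet lies in $A\setminus Z$ is not equivalent to a germ of $T$.
\end{proof}

Let $n\ge4$ and let $x,z,y,w,x_5,\ldots,x_n$ be the coordinates on $\CC^n$. For an even integer $d\ge6$, let
\begin{equation}\label{eq:main}
f_0=x^d+z^d+(x+z)\,y^d+y^{d^2}+w^d+x_5^d+\ldots+x_n^d\,.
\end{equation}
The facets of its Newton diagram correspond to the vertices of the polyhedron of the linear forms $\ell$ which are $\ge1$ on all monomials of $f_0$. This polyhedron is given by
$$
\ell(x),\ \ell(z)\ge\max\left(\tfrac1d,\ 1-d\,\ell(y)\right),\qquad
\ell(y)\ge\tfrac1{d^2}\,,\qquad \ell(w),\ \ell(x_i)\ge\tfrac1d\,.
$$
Thus there are exactly two facets $\sigma$ and $\tau$, with the following forms:
$$
\begin{array}{c|ccc}
 & x,\ z & y & w,\ x_i\\ \hline
\ell_\sigma & 1/d & (d-1)/d^2 & 1/d\\
\ell_\tau & (d-1)/d & 1/d^2 & 1/d
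\end{array}
$$
Each monomial of $f_0$ lies on one of them. The facet $\tau$ is not rigid, since $f_\tau$ is annihilated by $\partial/\partial x-\partial/\partial z$.

\begin{proposition}\label{prop:jump}
The polynomial {\rm(\ref{eq:main})} is non-degenerate and the monomial $u=xy^{d-1}w$ is upper. For all but finitely many $c\in\CC$, one has
$$
\rho(f_0+cu)\ge\rho(f_0)+d-4\,.
$$
\end{proposition}

\begin{proof}
A face polynomial which contains $w^d$ or $x_i^d$ has no critical points in the torus. All the other face polynomials have linearly independent exponents, except for $x^d+z^d+(x+z)y^d$. At a critical point of the latter in the torus, one would have $z=-x$ and $x^{d-1}=z^{d-1}$. This is impossible for even $d$. Thus $f_0$ is non-degenerate. The monomial $u$ is upper since
$$
\ell_\sigma(u)=1+\frac1{d^2}\,,\qquad \ell_\tau(u)=1+\frac{d-1}{d^2}\,.
$$

Consider the $d-4$ vector fields
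$$
\xi_s=w^s\left(\frac{\partial}{\partial x}-\frac{\partial}{\partial z}\right),\qquad 2\le s\le d-3\,.
$$
One has
$$
\xi_sf_0=d\,w^s\left(x^{d-1}-z^{d-1}\right),\qquad \xi_su=y^{d-1}w^{s+1}\,.
$$
The monomials of $\xi_sf_0$ have order $(s+d-1)/d>1$. Hence
\begin{equation}\label{eq:second}
\xi_s(f_0+cu)\equiv c\,y^{d-1}w^{s+1}\mod U\,.
\end{equation}

Let $I=(x,z,y^d,w^{d-1},x_5,\ldots,x_n)$. This ideal contains $J_{f_0}$. The monomials outside $I$ are $y^iw^j$ with $i\le d-1$, $j\le d-2$, and on them
$$
\ell_\tau\le\frac{d-1}{d^2}+\frac{d-2}{d}<1\,.
$$
Thus $I$ contains $\calN^1\supset U$ as well. Therefore the monomials $y^{d-1}w^{s+1}$, $2\le s\le d-3$, are linearly independent modulo $U+J_{f_0}$.

Choose vector fields $\eta_1,\ldots,\eta_l$ such that the germs $\eta_jf_0$ form a basis of $(U+J_{f_0})/U$. The $l+d-4$ elements
$$
\eta_j(f_0+cu)\,,\qquad y^{d-1}w^{s+1}
$$
of the finite dimensional space $\calO/U$ are linearly independent for $c=0$ and hence for all but finitely many $c$. By (\ref{eq:second}), they lie in $(U+J_{f_0+cu})/U$ for $c\ne0$. Since $\mu(f_0+cu)=\mu(f_0)$, the statement follows from (\ref{eq:rho}).
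\end{proof}

\begin{theorem}\label{theo:main}
Let $n\ge4$ and let $f_0$ be the polynomial {\rm(\ref{eq:main})}.
\begin{enumerate}
\item[{\rm(a)}] A general germ with the principal part $f_0$ is not equivalent to any germ $f_0+\sum c_ke_k$ with $\{e_k\}$ an upper system for $f_0$.
\item[{\rm(b)}] If an affine subspace $T\subset\mm^2$ meets the equivalence class of each germ with the principal part $f_0$, then $\dim T\ge\rho(f_0)+d-4$.
\item[{\rm(c)}] No set of monomials is a regular upper basis for all germs with the principal part $f_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (b) follows from Lemma~\ref{lem:count} and Proposition~\ref{prop:jump}. For (a), we apply them to each of the finitely many spaces $f_0+\langle e_k\rangle$, all of which have dimension at most $\rho(f_0)$. Statement (c) holds because $\rho$ is not constant.
\end{proof}

This answers (I) for bases of $Q_{f_0}$, and it answers both versions of (II).

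\begin{remark}
It does not help to admit the basis monomials lying on the diagram as well. The proofs of Lemma~\ref{lem:count} and Proposition~\ref{prop:jump} remain valid with $U$ replaced by $\calN^1$, provided one considers only the non-degenerate germs with the diagram $\Gamma$. Thus a general germ with this diagram is not equivalent to any germ $f_0+\sum c_ke_k$, where the $e_k$ are monomials of order $\ge1$ which are linearly independent in $Q_{f_0}$.
\end{remark}

\begin{remark}
The germs in Theorem~\ref{theo:main} are semiquasihomogeneous for the weights $\ell_\sigma$. The monomials $y^{d-1}w^{s+1}$ lie above the hyperplane of $\sigma$, so the semiquasihomogeneous normal form is allowed to use them. They are excluded from (\ref{eq:nf}) because they lie below the hyperplane of $\tau$.
\end{remark}

\section{Examples}\label{sect:examples}
In this section, we exhibit individual germs without a normal form and answer (I) for bases of $Q_f$. We shall use the splitting lemma: a germ with an isolated critical point is equivalent to the sum of a non-degenerate quadratic form and a germ of multiplicity $\ge3$ in the remaining variables, and this {\em residual germ} is unique up to right equivalence (see, e.g., \cite{GLS}).

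Let $\deg y=4$ and $\deg w=3$. We say that a germ in $y,w$ is {\em of type} $(a,b)$ if, for some $b'\in\CC$, it has the form
$$
w^8-2y^6+a\,y^4w^3+b\,y^2w^6+b'\,y^5w^2+(\text{terms of degree}\ge27)\,.
$$
The displayed monomials have the degrees $24$, $24$, $25$, $26$, and $26$.

\begin{lemma}\label{lem:type}
If a germ of type $(\widetilde a,\widetilde b)$ is equivalent to a germ of type $(0,b)$, then $\widetilde a=0$ and $|\widetilde b|=|b|$.
\end{lemma}

\begin{proof}
Let $\widetilde g=\varphi^*g$, where $g$ is of type $(0,b)$. Both germs have the ordinary $6$-jet $-2y^6$. Therefore
$$
\varphi^*y\equiv\lambda y\,,\qquad\varphi^*w\equiv\kappa w+\gamma y\mod\mm^2
$$
with $\lambda^6=1$. All monomials of $\mm^2$ have degree $\ge6$. Comparing the terms of degree $24$, we get $\kappa^8=1$. In degree $25$, we get $\widetilde a\,y^4w^3=8\kappa^7\gamma\,yw^7$, whence $\widetilde a=\gamma=0$. The coefficients of $y^2w^6$ now give $\widetilde b=\lambda^2\kappa^6b$.
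\end{proof}

We consider the polynomials
\begin{eqnarray*}
p&=&x^2+z^2+2(x+z)y^3+y^9+w^8\,,\\
q&=&p+(t+x-z)^2+2\,t\,yw^3
\end{eqnarray*}
in four and five variables respectively, and we put
$$
u=2(x-z)\,yw^3\,.
$$
The linear forms
$$
\begin{array}{c|cccc}
 & x,\ z & t & y & w\\ \hline
\ell_\sigma & 1/2 & 1/2 & 1/6 & 1/8\\
\ell_\tau & 2/3 & 37/72 & 1/9 & 1/8
\end{array}
$$
define facets of the Newton diagram of $q$. With $t$ omitted, they define facets of that of $p$. Each monomial of $p$ and of $q$ lies on one of these facets. The exponent of $xyw^3$ is the combination of those of $x^2$, $xy^3$, and $w^8$ with the coefficients $1/3$, $1/3$, and $3/8$, whose sum is $25/24$. Thus $xyw^3$, and likewise $zyw^3$, is upper for both diagrams.

\begin{lemma}\label{lem:nondeg}
The polynomials $p$ and $q$ are non-degenerate.
\end{lemma}

\begin{proof}
Let $\ell$ be a linear form which is $\ge1$ on the monomials of the polynomial, and let $g\neq0$ be the sum of the terms with $\ell=1$.

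Let $\ell(y)<1/6$. Then $\ell(x),\ell(z)>1/2$, so $g$ has no quadratic terms involving $x$ or $z$. If $xy^3$ or $zy^3$ occurs in $g$, then $\partial g/\partial x$ or $\partial g/\partial z$ equals $2y^3$. Otherwise $g$ involves only $t^2$, $tyw^3$, $y^9$, and $w^8$. These four monomials do not lie on one face, and any three of them have linearly independent exponents.

Let $\ell(y)\ge1/6$. Then neither $y^9$ nor $tyw^3$ occurs in $g$. If $w^8$ occurs, then $\partial g/\partial w=8w^7$. Otherwise $g=B(v)+2y^3L(v)$. Here $v$ is the set of those of the variables $x,z,t$ on which $\ell=1/2$, the real quadratic form $B$ is positive definite, and $L$ is a real linear form. At a critical point with $y\ne0$, one has $L(v)=0$ and $v=y^3v_0$ with a real vector $v_0$. Euler's relation in $v$ gives $B(v_0)=0$. Hence $v=0$ and the point does not lie in the torus.
\end{proof}

\begin{theorem}\label{theo:explicit}
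{\rm(a)} The germ $p+u$ is not equivalent to any germ $p+\sum c_ke_k$ with $\{e_k\}$ an upper system for its principal part $p$.

{\rm(b)} The germ $q+u$ is not equivalent to any germ $q+\sum c_ke_k$ with $\{e_k\}$ an upper system for $q+u$ itself.
\end{theorem}

\begin{proof}
We extend the grading by $\deg x=\deg z=\deg t=12$, so that $\deg=24\,\ell_\sigma$. Upper monomials have degree $\ge25$. With $v$ running through $x,z,t$, the monomials of degree $25$ and $26$ are
$$
v\,yw^3,\ \ yw^7,\ \ y^4w^3\qquad\text{and}\qquad v\,y^2w^2,\ \ y^2w^6,\ \ y^5w^2
$$
respectively. The four monomials in $y,w$ alone and the monomial $tyw^3$ satisfy $\ell_\tau\le1$ and thus are not upper. Therefore every element of $U$ has the form
$$
h=2(\alpha x+\beta z)\,yw^3+2L\,y^2w^2+(\text{terms of degree}\ge27)\,,
$$
where $L$ is a linear form in the variables of degree $12$. The element $u$ has $(\alpha,\beta)=(1,-1)$.

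Consider a germ $\sum v_i^2+2\sum v_i\psi_i(y,w)+w^8+R$, where the $v_i$ have degree $12$, the terms of the $\psi_i$ have degree $\ge12$, and those of $R$ have degree $\ge27$. After completing the squares, its critical point with respect to the $v_i$ is given by series in $y,w$ whose terms have degree $\ge15$. Hence its residual germ is $w^8-\sum\psi_i^2$ up to terms of degree $\ge27$. We apply this with the variables $x,z$ in case (a) and with the variables $x,z,t'=t+x-z$ in case (b). Since $\deg y^9=36$, the residual germ of $p+h$ is of type
\begin{equation}\label{eq:typep}
\left(-2(\alpha+\beta),\ -\alpha^2-\beta^2\right),
\end{equation}
and the residual germ of $q+h$ is of type
\begin{equation}\label{eq:typeq}
\left(-2(\alpha+\beta),\ -(\alpha-1)^2-(\beta+1)^2-1\right).
\end{equation}
In particular, $p+u$ has the type $(0,-2)$ and $q+u$ has the type $(0,-1)$.

One has $q+u=p+t'^2+2\,t'yw^3$. Thus both $J_p$ and $J_{q+u}$ contain $x+y^3$ and $z+y^3$, and hence $x-z$. So in either case an upper system contains at most one of the monomials $xyw^3$ and $zyw^3$. This means that $\alpha\beta=0$ for $h=\sum c_ke_k$.

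Suppose that $p+h\sim p+u$, respectively that $q+h\sim q+u$. By Lemma~\ref{lem:type}, one has $\alpha+\beta=0$ and therefore $\alpha=\beta=0$. Then (\ref{eq:typep}) is $(0,0)$ and (\ref{eq:typeq}) is $(0,-3)$. In both cases this contradicts Lemma~\ref{lem:type}.
\end{proof}

\begin{remark}
Theorem~\ref{theo:explicit} remains true if squares of new variables $x_i$ are added to $p$ and $q$. The monomials $x_iyw^3$ vanish in the local algebras and therefore belong to no upper system. The rest of the proof is unchanged. Thus the answer to (I) for bases of $Q_f$ is negative for every $n\ge5$.
\end{remark}

\begin{example}
We consider the polynomial $f_0=x^2+2xy^3+y^7+z^{15}$ in three variables. Its diagram has two facets, whose forms take the values $(1/2,1/6,1/15)$ and $(4/7,1/7,1/15)$ on $(x,y,z)$. On each of them the exponents of $f_0$ are linearly independent, so $f_0$ is non-degenerate. The monomial $yz^{13}$ has order $106/105$. Let $f=f_0+yz^{13}$.

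Since $J_{f_0}\subset(x,y^3,z^{14})$, each monomial basis of $Q_{f_0}$ contains the upper monomial $y^2z^{13}$. On the other hand,
$$
y^2\frac{\partial f}{\partial y}-\left(3xy+\frac72\,y^5\right)\frac{\partial f}{\partial x}
=y^2z^{13}-6x^2y-7xy^5\,.
$$
The three monomials on the right hand side have the orders $121/105<7/6<9/7$. Therefore $y^2z^{13}$ belongs to no regular basis of $Q_f$. Thus $f_0$ and $f$ have no common regular upper basis.
\end{example}

\end{document}
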